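\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\ito}{\int_0^t\!\!\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bth}{\overline\theta_n}
\newcommand{\Rsym}{\R^{d\times d}_{\mathrm{sym}}}
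\newcommand{\Tsym}{\R^{d\times d\times d\times d}_{\mathrm{sym}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{A short existence proof for rate-independent damage\\ in thermo-viscoelastic materials with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lazzaroni, Rossi, Thomas, and Toader on the existence of energetic solutions, with strictly positive temperature, for rate-independent unidirectional damage coupled with viscoelastodynamics and heat conduction. The approximation is fully decoupled: each time step consists of one linear equation and two minimizations. No regularizing term and no recovery sequence is needed. The same proof allows any superlinear power growth of the heat conductivity, and it does not require the elastic tensor to be monotone in the damage variable.
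\end{abstract}

\section{Introduction}

When a viscoelastic body is damaged under a dynamic load, the dissipated energy reappears as heat, which acts back on the body through thermal expansion. The analysis of such couplings between rate-independent and rate-dependent processes goes back to Roub\'{\i}\v{c}ek \cite{Rou09,Rou10}. Lazzaroni, Rossi, Thomas, and Toader extended it to unidirectional damage, with a viscosity that depends on damage and temperature. Their main result \cite[Theorem~2.6]{LRTT18} provides solutions on any time interval, with temperature bounded away from zero. Our purpose is to prove this theorem by a shorter and more elementary argument.

\paragraph{The PDE system.}
The displacement $u$, the damage variable $z\in[0,1]$, and the absolute temperature $\theta$ are to satisfy, in $(0,T)\times\Omega$,
\begin{subequations}\label{pde}
\begin{align}
&\rho\ddot u-\dv\big(\DD(z,\theta)e(\dot u)+\CC(z)e(u)-\theta\BB\big)=f_{\mathrm V},\label{pde-u}\\
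&\partial\mathrm R_1(\dot z)+\mathrm D_zG(z,\nabla z)-\dv \mathrm D_\xi G(z,\nabla z)+\tfrac12\CC'(z)e(u):e(u)\ni0,\label{pde-z}\\
&\dot\theta-\dv\big(\KK(z,\theta)\nabla\theta\big)=\mathrm R_1(\dot z)+\big(\DD(z,\theta)e(\dot u)-\theta\BB\big):e(\dot u)+H.\label{pde-t}
\end{align}
\end{subequations}
Here $\rho>0$ is a constant and $e(u)$ is the symmetric part of $\nabla u$. The dissipation is $\mathrm R_1(v)=|v|$ for $v\le0$ and $\mathrm R_1(v)=\infty$ for $v>0$, so that $z$ can only decrease. The body is clamped on a part $\partial_{\mathrm D}\Omega$ of its boundary and carries a traction $f_{\mathrm S}$ on the rest. On all of $\partial\Omega$ one prescribes $\mathrm D_\xi G(z,\nabla z)\cdot\nu=0$ and $\KK(z,\theta)\nabla\theta\cdot\nu=h$.

\paragraph{The energetic formulation.}
Since $z$ may jump in time, \eqref{pde-z} is replaced by two conditions. One is a minimality property of $z(t)$ at fixed $u(t)$, called semistability. The other is the balance of mechanical energy. Equations \eqref{pde-u} and \eqref{pde-t} are taken in weak form. We keep the solution concept of \cite{LRTT18}, which is recalled in Definition~\ref{def}.

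\paragraph{Existence result.}
In the scheme of \cite{LRTT18} the discrete momentum and heat equations are coupled. To solve one time step, the authors add a $\gamma$-Laplacian with $\gamma>4$, truncate, and apply the theory of pseudomonotone operators. The truncation is then removed by a separate set of estimates and a first limit passage. In a second limit passage the time step tends to zero. There, semistability is obtained from the mutual recovery sequence of Thomas and Mielke \cite{TM10}, and strong convergence of the strain rates comes last, as a consequence of the energy equality. Four observations allow us to avoid these steps.
\begin{enumerate}
\item We use the temperature of the previous step, cut off at a level $M$, in the coupling terms of both \eqref{pde-u} and \eqref{pde-t}. The equations decouple, and the coupling terms still cancel in the total energy. If $M=\tau^{-1/2}$, where $\tau$ is the time step, the scheme also obeys a minimum principle. The cut-off then disappears together with $\tau$.
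\item We write $\KK(z,\theta)\nabla\theta=\A(z,\theta)\nabla\Phi(\theta)$ with $\A$ bounded and uniformly elliptic, and we freeze only $\A$. The heat step becomes a convex minimization in $H^1(\Omega)$, and the growth of $\KK$ remains available for the estimates.
\item For given $(z,\theta)$, equation \eqref{pde-u} is linear, and we solve it exactly in time. Its standard stability estimate gives strong convergence of strains and strain rates at once.
\item The energy satisfies $\J(v,\min\{a,b\})+\J(v,\max\{a,b\})=\J(v,a)+\J(v,b)$ in the damage variable. Because of this identity, semistability passes to the limit by lower semicontinuity.
\end{enumerate}
In addition, we treat \eqref{pde-t} as an equation for $\theta+z$, so that convergence of the measures $|\dot z|$ need not be discussed. Several hypotheses of \cite{LRTT18} turn out to be superfluous, see Remark~\ref{rmk:ass}. No result of that paper is used below. We do not revisit its analysis of the slow-loading limit.

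\paragraph{Related work.}
Most of our ingredients have precedents. For isothermal dynamic phase-field fracture, Larsen, Ortner, and S\"uli \cite{LOS10} alternate between displacement and damage and exploit the damping to obtain strong convergence; an abstract isothermal theory is given in \cite{RT17}. The closest relative of our thermal step is the staggered scheme of Badal, Friedrich, and Kru\v{z}\'{\i}k \cite{BFK23} for large-strain thermoviscoelasticity, which refines \cite{MR20}. They also find the temperature by minimization, and they use an explicit coupling term to preserve the cancellation in the total energy. Their hypotheses exclude a thermal stress that grows linearly in $\theta$, which we handle by tying the cut-off to the time step. The recent results \cite{Win26,MG26} concern systems with constant conductivity and no damage, and they rest on higher-order regularizations.

The map $\Phi$ is a classical Kirchhoff transformation. Comparing $\theta$ with spatially constant subsolutions and testing the heat equation with a negative power of $\theta$ are ideas taken from \cite{FPR09,RR15,LRTT18}; the second is in the spirit of \cite{BG89}. Observation~4 adapts the usual proof that limits of outward minimizing sets are outward minimizing, see e.g.\ \cite{CN20}. The lower energy estimate by Riemann sums is standard for rate-independent problems \cite{DFT05,Rou10} and is also used in \cite{LRTT18}.

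\paragraph{Plan of the paper.}
Section~\ref{s:setup} contains the hypotheses and the theorem. The approximate solutions are constructed and estimated in Section~\ref{s:disc}, and Section~\ref{s:limit} shows that they converge to an energetic solution.

\section{Setup and main result}\label{s:setup}

\noindent\textbf{Notation:}
We set $Q:=(0,T)\times\Omega$, $\Sigma:=(0,T)\times\partial\Omega$, $a\wedge b:=\min\{a,b\}$, and $a\vee b:=\max\{a,b\}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ denotes duality pairings. We omit the Lebesgue and surface measures from integrals. The set $\Tsym$ consists of the tensors with $\CC_{ijkl}=\CC_{jikl}=\CC_{ijlk}=\CC_{klij}$. Constants $c,C>0$ may change from line to line, but they never depend on the time step.

\subsection{Assumptions}\label{ss:ass}

\paragraph{Assumptions on the domain.}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, and let $\partial_{\mathrm D}\Omega$ be a nonempty, relatively open part of $\partial\Omega$. For fixed $q>1$ and $\delta>0$ we put
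\begin{gather*}
V:=\{v\in H^1(\Omega;\R^d): v=0\text{ on }\partial_{\mathrm D}\Omega\},\qquad X:=W^{2,d+\delta}(\Omega),\\
\Z:=\{\zeta\in W^{1,q}(\Omega):0\le\zeta\le1\text{ a.e.}\}.
\end{gather*}
The embedding $X\subset C^1(\overline\Omega)$ is compact, and hence so is $L^1(\Omega)\subset X^*$.

\paragraph{Assumptions on the material tensors.}
Let $\BB\in\Rsym$. The maps $\CC\colon\R\to\Tsym$ and $\DD\colon\R^2\to\Tsym$ are continuous, and there are positive constants such that all their values satisfy
\begin{equation}\label{ass-CD}
C^1_\CC|A|^2\le\CC A:A\le C^2_\CC|A|^2,\qquad C^1_\DD|A|^2\le\DD A:A\le C^2_\DD|A|^2\qquad\text{for all }A\in\Rsym.
\end{equation}

\paragraph{Assumptions on the damage regularization.}
The function $G\colon\R\times\R^d\to[0,\infty]$ is lower semicontinuous, and convex in its second argument. Moreover, for some $C_G>0$,
\begin{equation}\label{ass-G}
G(0,0)=0,\qquad G(z,\xi)\ge C_G(|\xi|^q-1),\qquad G(z,\xi)=\infty\ \text{ if }z\notin[0,1].
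\end{equation}

\paragraph{Assumptions on the heat conductivity.}
The map $\KK\colon\R^2\to\Rsym$ is continuous, and there are $\kappa>1$ and $c_1,c_2>0$ such that, for all $z,\theta\in\R$ and $\xi\in\R^d$,
\begin{equation}\label{ass-K}
\KK(z,\theta)\xi\cdot\xi\ge c_1(1+|\theta|^\kappa)|\xi|^2,\qquad|\KK(z,\theta)|\le c_2(1+|\theta|^\kappa).
\end{equation}

\paragraph{Assumptions on the data.}
We combine $f_{\mathrm V}$ and $f_{\mathrm S}$ into one functional $f(t)\in V^*$, and suppose that
\begin{gather}
u_0\in V,\quad\dot u_0\in L^2(\Omega;\R^d),\quad z_0\in\Z,\quad\theta_0\in L^1(\Omega),\quad\theta_0\ge\theta_*>0\ \text{ a.e.},\label{ass-init}\\
f\in H^1(0,T;V^*),\qquad 0\le H\in L^1(Q),\qquad0\le h\in L^1(\Sigma).\label{ass-data}
\end{gather}

\begin{rmk}[Comparison with the original hypotheses]\label{rmk:ass}
The following further conditions are imposed in \cite{LRTT18} and are not needed here: $\kappa<5/3$ if $d=3$ and $\kappa<2$ if $d=2$; Lipschitz continuity and monotonicity of $\CC$; an upper growth bound on $G$; and $H\in L^2(0,T;H^1(\Omega)^*)$, $h\in L^1(0,T;L^2(\partial\Omega))$. In that paper $G$ is continuous on its effective domain. This domain is tacitly closed (it is $[0,1]\times\R^d$ in the examples), since lower semicontinuity of the integral of $G$ is asserted in \cite[Remark~2.1]{LRTT18} and used throughout. We have made the lower semicontinuity explicit.
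\end{rmk}

\subsection{Weak formulation and existence theorem}

The mechanical energy and the heat production by viscosity and thermal expansion are
\begin{align*}
\E(t,u,z)&:=\io\big(\tfrac12\CC(z)e(u):e(u)+G(z,\nabla z)\big)-\langle f(t),u\rangle,\\
S&:=\big(\DD(z,\theta)e(\dot u)-\theta\BB\big):e(\dot u).
\end{align*}

\begin{defin}[Energetic solution]\label{def}
An \emph{energetic solution} is a triple
\begin{align*}
u&\in H^1(0,T;V)\cap W^{1,\infty}(0,T;L^2(\Omega;\R^d)),\\
z&\in L^\infty(0,T;W^{1,q}(\Omega))\cap\BV([0,T];L^1(\Omega)),\qquad 0\le z\le1,\\
\theta&\in L^2(0,T;H^1(\Omega))\cap L^\infty(0,T;L^1(\Omega))\cap\BV([0,T];X^*)
\end{align*}
such that $(u,\dot u,z,\theta)(0)=(u_0,\dot u_0,z_0,\theta_0)$, the function $z(\cdot,x)$ is nonincreasing for a.a.\ $x$, and the following hold for every $t\in[0,T]$:
\begin{subequations}
\begin{itemize}
\item \emph{semistability}:
\begin{equation}\label{semistab}
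\E(t,u(t),z(t))\le\E(t,u(t),\tilde z)+\io\mathrm R_1(\tilde z-z(t))\qquad\text{for all }\tilde z\in\Z;
\end{equation}
\item \emph{momentum equation}: for all $v\in L^2(0,T;V)\cap W^{1,1}(0,T;L^2(\Omega;\R^d))$,
\begin{multline}\label{mom}
\rho\io\dot u(t)\cdot v(t)-\rho\ito\dot u\cdot\dot v+\ito\big(\DD(z,\theta)e(\dot u)+\CC(z)e(u)-\theta\BB\big):e(v)\\
=\rho\io\dot u_0\cdot v(0)+\int_0^t\langle f,v\rangle;
\end{multline}
\item \emph{mechanical energy equality}:
\begin{equation}\label{mech}
\tfrac\rho2\|\dot u(t)\|_2^2+\E(t,u(t),z(t))+\io(z_0-z(t))+\ito S=\tfrac\rho2\|\dot u_0\|_2^2+\E(0,u_0,z_0)-\int_0^t\langle\dot f,u\rangle;
\end{equation}
\item \emph{heat equation}: for all $\eta\in H^1(0,T;L^2(\Omega))\cap C^0([0,T];X)$,
\begin{multline}\label{heat}
\langle\theta(t),\eta(t)\rangle-\ito\theta\dot\eta+\ito\KK(z,\theta)\nabla\theta\cdot\nabla\eta\\
=\io\theta_0\eta(0)+\ito\eta|\dot z|+\ito(S+H)\eta+\int_0^t\!\!\ib h\eta.
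\end{multline}
\end{itemize}
\end{subequations}
\end{defin}

In \eqref{heat}, $|\dot z|$ is the variation of $z$, which gives the mass $\int_E(z(t_1)-z(t_2))$ to $[t_1,t_2]\times E$. The integral of $\eta$ against it is the limit of the Stieltjes sums $\sum_j\io\eta(s_j)(z(s_{j-1})-z(s_j))$ over partitions $0=s_0<\dots<s_N=t$ of vanishing mesh. By monotonicity,
\begin{equation}\label{step}
\sum_j\int_{s_{j-1}}^{s_j}\big(\|z(s_{j-1})-z(s)\|_1+\|z(s)-z(s_j)\|_1\big)\,\mathrm ds\le|\Omega|\max_j(s_j-s_{j-1}).
\end{equation}
Summing by parts and letting the mesh tend to zero, we therefore find
\begin{equation}\label{stieltjes}
\ito\eta|\dot z|=\io z_0\eta(0)-\io z(t)\eta(t)+\ito z\dot\eta.
\end{equation}

\begin{thm}[Existence of energetic solutions]\label{thm}
Let the assumptions of Section~\ref{ss:ass} hold, and let $(u_0,z_0)$ satisfy \eqref{semistab} at $t=0$. Set $\bar c:=|\BB|^2/(2C^1_\DD)$. Then there is an energetic solution $(u,z,\theta)$ with
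\begin{equation}\label{pos}
\theta\ge\widetilde\theta:=\theta_*\exp(-2\bar c\,\theta_*T)>0\qquad\text{a.e.\ in }Q.
\end{equation}
If, moreover, $\bar c>0$ and there is a constant $H_*>0$ such that
\begin{equation}\label{Hstar}
H\ge H_*\ \text{ a.e.\ in }Q,\qquad\theta_0\ge\theta_H:=\sqrt{H_*/\bar c}\ \text{ a.e.\ in }\Omega,
\end{equation}
then $\theta\ge\max\{\widetilde\theta,\theta_H\}$ a.e.\ in $Q$.
\end{thm}

When \eqref{Hstar} is not assumed, we put $H_*:=\theta_H:=0$. Besides basic facts on Sobolev spaces, including the inequalities of Korn and Poincar\'e, the proof uses the following standard tools.
\begin{itemize}
\item[(T1)] \emph{Dominated convergence.} Let the $a_n$ be uniformly bounded and converge to $a$ in measure. If $g_n\to g$ in $L^p$, $1\le p<\infty$, then $a_ng_n\to ag$ in $L^p$. For $1<p<\infty$ the same holds with weak convergence, by duality.
\item[(T2)] \emph{Ehrling's lemma} \cite[Lemma~7.6]{Rou05}, for $H^1(\Omega)\Subset L^2(\Omega)\subset X^*$. For each $\lambda>0$ there is $C_\lambda$ such that $\|w\|_2^2\le\lambda\|\nabla w\|_2^2+C_\lambda\|w\|_{X^*}^2$ for all $w\in H^1(\Omega)$.
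\item[(T3)] \emph{Helly's theorem} \cite[Theorem~3.2]{MM05}. A sequence of maps from $[0,T]$ into a compact subset of a Banach space, with uniformly bounded variation, has a subsequence that converges at every $t$ to a map of bounded variation.
\item[(T4)] \emph{Ioffe's theorem} \cite[Theorem~7.5]{FL07}. If $G\colon\R\times\R^d\to[0,\infty]$ is lower semicontinuous, and convex in its second argument, then $\zeta\mapsto\io G(\zeta,\nabla\zeta)$ is sequentially weakly lower semicontinuous on $W^{1,q}(\Omega)$.
\end{itemize}

\begin{rmk}[Absorbing the dissipation in the energy]\label{rmk:J}
For $v\in V$ and $\zeta\in\Z$ let
\[
\J(v,\zeta):=\io\big(\tfrac12\CC(\zeta)e(v):e(v)+G(\zeta,\nabla\zeta)-\zeta\big).
\]
We call $\zeta$ \emph{semistable for} $v$ if $\J(v,\zeta)\le\J(v,\tilde\zeta)$ for all $\tilde\zeta\in\Z$ with $\tilde\zeta\le\zeta$. In that case $\J(v,\zeta)\le\J(v,0)<\infty$. Condition \eqref{semistab} says precisely that $z(t)$ is semistable for $u(t)$. By \eqref{ass-CD}, \eqref{ass-G}, and Korn's inequality,
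\begin{equation}\label{coerc}
\J(v,\zeta)\ge c\big(\|v\|_V^2+\|\zeta\|_{W^{1,q}(\Omega)}^q\big)-C.
\end{equation}
By Rellich's theorem, (T1), and (T4),
\begin{equation}\label{lsc}
v_n\to v\text{ in }V,\quad\zeta_n\wto\zeta\text{ in }W^{1,q}(\Omega)\quad\Longrightarrow\quad\J(v,\zeta)\le\liminf_n\J(v_n,\zeta_n).
\end{equation}
\end{rmk}

\section{Time-discretization}\label{s:disc}

\subsection{The decoupled scheme}

All we need to know about the momentum equation is the following classical fact.

\begin{lemma}[Linear viscoelastodynamics]\label{lem:lin}
Let $\widehat\CC,\widehat\DD\colon Q\to\Tsym$ be measurable and satisfy the bounds \eqref{ass-CD}. Given $g\in L^2(0,T;V^*)$, $v_0\in V$, and $v_1\in L^2(\Omega;\R^d)$, there is a unique $v\in H^1(0,T;V)\cap H^2(0,T;V^*)$ with $v(0)=v_0$, $\dot v(0)=v_1$, and
\[
\rho\langle\ddot v,\varphi\rangle+\io\big(\widehat\DD e(\dot v)+\widehat\CC e(v)\big):e(\varphi)=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in V,\text{ a.e.\ in }(0,T).
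\]
With a constant that depends on $\widehat\CC,\widehat\DD$ only through \eqref{ass-CD}, it satisfies
\begin{equation}\label{lin}
\|v\|_{H^1(0,T;V)}+\|\dot v\|_{C^0([0,T];L^2)}\le C\big(\|v_0\|_V+\|v_1\|_2+\|g\|_{L^2(0,T;V^*)}\big).
\end{equation}
\end{lemma}

\begin{proof}
In this class $\dot v\in C^0([0,T];L^2)$ and $\frac{\mathrm d}{\mathrm dt}\|\dot v\|_2^2=2\langle\ddot v,\dot v\rangle$, see \cite[Lemma~7.3]{Rou05}. The choice $\varphi=\dot v$ and the inequalities of Korn and Young give
\[
\|\dot v(t)\|_2^2+\int_0^t\|\dot v\|_V^2\le C\|v_1\|_2^2+C\int_0^t\big(\|g\|_{V^*}^2+\|v\|_V^2\big).
\]
Since $\|v(s)\|_V^2\le2\|v_0\|_V^2+2T\int_0^s\|\dot v\|_V^2$, Gronwall's lemma yields \eqref{lin}, and hence uniqueness. Galerkin approximations solve linear ODEs with bounded coefficients and obey the same estimate. By linearity a weak limit of them is a solution, and $\ddot v\in L^2(0,T;V^*)$ is read off from the equation.
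\end{proof}

Define
\[
\Phi(s):=\int_0^s(1+|\sigma|^\kappa)\,\mathrm d\sigma,\qquad\A(z,\theta):=\frac{\KK(z,\theta)}{1+|\theta|^\kappa}.
\]
The matrix $\A$ is continuous and symmetric, with $\A\xi\cdot\xi\ge c_1|\xi|^2$ and $|\A|\le c_2$. The inverse $\Phi^{-1}\colon\R\to\R$ is $C^1$ and Lipschitz. So if $\Phi(\theta)\in W^{1,r}(\Omega)$ for some $r\ge1$, the chain rule gives $\theta\in W^{1,r}(\Omega)$ and
\begin{equation}\label{chain}
\nabla\Phi(\theta)=(1+|\theta|^\kappa)\nabla\theta,\qquad\A(z,\theta)\nabla\Phi(\theta)=\KK(z,\theta)\nabla\theta.
\end{equation}

Let $\tau:=T/n$, $t_k:=k\tau$, $I_k:=[t_{k-1},t_k)$, and $M:=\tau^{-1/2}$. We always take $n$ so large that
\begin{equation}\label{cfl}
2\bar c\,\tau M\le1,\qquad M\ge\max\{\theta_*,\theta_H,H_*\}.
\end{equation}
The dependence of $\tau$, $M$, and the nodal values $z^k,\theta^k$ on $n$ is not displayed.

\begin{problem}\label{prob}
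Start from $u_n(0):=u_0$, $\dot u_n(0):=\dot u_0$, $z^0:=z_0$, and $\theta^0:=\theta_0\wedge M$. For $k=1,\dots,n$, put
\[
z_n:=z^{k-1},\qquad\theta_n:=\theta^{k-1},\qquad\theta_n^M:=\theta^{k-1}\wedge M\qquad\text{on }I_k,
\]
and carry out the following three steps in order.
\begin{subequations}
\begin{itemize}
\item \emph{Displacement.} Continue $u_n$ to $[t_{k-1},t_k]$, from the data $u_n(t_{k-1})$ and $\dot u_n(t_{k-1})$, by solving
\begin{equation}\label{d-u}
\rho\langle\ddot u_n,\varphi\rangle+\io\big(\DD(z_n,\theta_n)e(\dot u_n)+\CC(z_n)e(u_n)-\theta_n^M\BB\big):e(\varphi)=\langle f,\varphi\rangle\quad\text{for all }\varphi\in V.
\end{equation}
\item \emph{Damage.} Choose
\begin{equation}\label{d-z}
z^k\in\argmin\{\J(u_n(t_k),\zeta):\zeta\in\Z,\ \zeta\le z^{k-1}\}.
\end{equation}
\item \emph{Temperature.} Set $\A^{k-1}:=\A(z^{k-1},\theta^{k-1})$ and, on $I_k$,
\[
S_n:=\big(\DD(z_n,\theta_n)e(\dot u_n)-\theta_n^M\BB\big):e(\dot u_n),\qquad F_n:=(S_n+H)\wedge M,\qquad h_n:=h\wedge M.
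\]
Find $\theta^k$ with $\Phi(\theta^k)\in H^1(\Omega)$ such that, for all $\eta\in H^1(\Omega)$,
\begin{equation}\label{d-t}
\io(\theta^k+z^k-\theta^{k-1}-z^{k-1})\eta+\tau\io\A^{k-1}\nabla\Phi(\theta^k)\cdot\nabla\eta=\int_{I_k}\Big(\io F_n\eta+\ib h_n\eta\Big).
\end{equation}
\end{itemize}
\end{subequations}
Finally, set $z_n(T):=z^n$, $\theta_n(T):=\theta^n$, and $\bth:=\theta^k$ on $I_k$.
\end{problem}

\begin{prop}[Solvability and positivity]\label{prop:ex}
Problem~\ref{prob} has a solution, and $\theta^k\ge\max\{\widetilde\theta,\theta_H\}$ a.e.\ in $\Omega$ for $k=0,\dots,n$.
\end{prop}

\begin{proof}
We show by induction that step $k$ can be performed and yields $\theta^k\in L^2(\Omega)$ with
\begin{equation}\label{ind}
\theta^k\ge\max\{\theta_*(1-\tau\bar c\,\theta_*)^k,\theta_H\}.
\end{equation}
This gives the assertion, because $\tau\bar c\,\theta_*\le\frac12$ by \eqref{cfl} and $1-s\ge\exp(-2s)$ on $[0,\frac12]$. The function $\theta^0$ is bounded and satisfies \eqref{ind}. Assume the claim for $k-1$.

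\textbf{Existence:} Lemma~\ref{lem:lin}, applied on $I_k$, solves \eqref{d-u}. Problem \eqref{d-z} is solved by the direct method, thanks to \eqref{coerc} and \eqref{lsc}. Young's inequality and $M\ge H_*$ give
\begin{equation}\label{Slow}
S_n\ge-\bar c\,(\theta_n^M)^2,\qquad H_*-\bar c\,(\theta_n^M)^2\le F_n\le M.
\end{equation}
In particular $F_n$ is bounded. Thus the terms of \eqref{d-t} not containing $\theta^k$, collected on the right, define a functional $\ell\in H^1(\Omega)^*$. Let $\Psi(s):=\int_0^s\Phi^{-1}$ and consider
\[
w\mapsto\io\Big(\Psi(w)+\frac\tau2\,\A^{k-1}\nabla w\cdot\nabla w\Big)-\langle\ell,w\rangle\qquad\text{on }H^1(\Omega).
\]
This functional is convex and $C^1$, because $\Psi'$ is increasing and Lipschitz. It is coercive, because $\Psi(s)/|s|\to\infty$ as $|s|\to\infty$ and $\|w\|_1+\|\nabla w\|_2$ is an equivalent norm on $H^1(\Omega)$. So it has a minimizer $w$, and the Euler--Lagrange equation is \eqref{d-t} for $\theta^k:=\Phi^{-1}(w)\in H^1(\Omega)$.

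\textbf{Positivity:} From \eqref{d-t}, \eqref{Slow}, $z^k\le z^{k-1}$, and $h_n\ge0$ we obtain
\begin{equation}\label{super}
\io\theta^k\eta+\tau\io\A^{k-1}\nabla\Phi(\theta^k)\cdot\nabla\eta\ge\io\Lambda(\theta^{k-1})\eta\qquad\text{for }0\le\eta\in H^1(\Omega),
\end{equation}
where
\[
\Lambda(s):=s-\tau\bar c\,(s\wedge M)^2+\tau H_*.
\]
The first condition in \eqref{cfl} makes $\Lambda$ nondecreasing on $[0,\infty)$. Suppose that $\theta^{k-1}\ge\mu$ for a constant $\mu\ge0$, and take $\eta=(\Lambda(\mu)-\theta^k)^+$ in \eqref{super}. The gradient term is nonpositive by \eqref{chain}. Hence $-\|\eta\|_2^2=\io(\theta^k-\Lambda(\mu))\eta\ge0$, that is, $\theta^k\ge\Lambda(\mu)$. Now \eqref{ind} follows, since $\Lambda(\mu)\ge\mu(1-\tau\bar c\,\theta_*)$ for $0\le\mu\le\theta_*$ and $\Lambda(\theta_H)=\theta_H$.
\end{proof}

\subsection{Discrete semistability and energy relations}

We abbreviate the elastic power by $P_n:=\CC(z_n)e(u_n):e(\dot u_n)$.

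\begin{prop}\label{prop:en}
For $k=0,\dots,n$ the function $z^k$ is semistable for $u_n(t_k)$. For every $t\in[0,T]$,
\begin{align}
\tfrac\rho2\|\dot u_n(t)\|_2^2+\ito(S_n+P_n)&=\tfrac\rho2\|\dot u_0\|_2^2+\int_0^t\langle f,\dot u_n\rangle,\label{d-kin}\\
\J(u_n(t),z_n(t))&\le\J(u_0,z_0)+\ito P_n.\label{d-J}
\end{align}
\end{prop}

\begin{proof}
Semistability holds by hypothesis for $k=0$ and by \eqref{d-z} for $k\ge1$. Since $u_n$ and $\dot u_n$ are continuous at the nodes, $u_n\in H^1(0,T;V)\cap H^2(0,T;V^*)$, and \eqref{d-kin} is \eqref{d-u} tested with $\dot u_n$. The function $t\mapsto\J(u_n(t),z_n(t))$ is absolutely continuous on each $I_k$, with derivative $\io P_n$. Its jump at $t_k$ is nonpositive, because $z^{k-1}$ is admissible in \eqref{d-z}. This proves \eqref{d-J}.
\end{proof}

\subsection{A priori estimates}

\begin{prop}[A priori estimates]\label{prop:ap}
There are $r>1$ and $C>0$, independent of $n$, such that
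\begin{subequations}
\begin{align}
\sup_{t\in[0,T]}\big(\|u_n(t)\|_V+\|z_n(t)\|_{W^{1,q}(\Omega)}+\|\theta_n(t)\|_1\big)&\le C,\label{ap1}\\
\|\bth\|_{L^2(0,T;H^1(\Omega))}&\le C,\label{ap2}\\
\|\Phi(\bth)\|_{L^r(0,T;W^{1,r}(\Omega))}&\le C,\label{ap3}\\
\textstyle\sum_{k=1}^n\|\theta^k-\theta^{k-1}\|_{X^*}&\le C.\label{ap4}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
\textbf{First estimate, \eqref{ap1}:} Fix $t\in[0,T]$ and let $t_m$ be the last node with $t_m\le t$. Take $\eta=1$ in \eqref{d-t} and sum over $k\le m$. As $F_n\le S_n+H$, $h_n\le h$, and $0\le z^k\le1$, we get
\[
\|\theta_n(t)\|_1\le C+\int_0^{t_m}\!\!\io S_n\le C+\ito S_n+\tfrac12\|\theta_n(t)\|_1.
\]
The second inequality holds because $S_n\ge-\bar cM\theta^m$ on $(t_m,t)$ by \eqref{Slow}, and $\bar c\,\tau M\le\frac12$. When we add \eqref{d-kin} and \eqref{d-J}, the integrals of $S_n$ and $P_n$ cancel, and there remains
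\[
\J(u_n(t),z_n(t))+\tfrac12\|\theta_n(t)\|_1\le C+\int_0^t\langle f,\dot u_n\rangle\le C+C\max_{[0,T]}\|u_n\|_V.
\]
In the last step we integrated by parts in time. By \eqref{coerc} the left-hand side controls $\|u_n(t)\|_V^2$, so taking the supremum over $t$ gives \eqref{ap1}.

\textbf{Second estimate, \eqref{ap2}:} Fix $0<\eps<\min\{\frac14,\kappa-1\}$. Since $\theta^k\ge\widetilde\theta$, we may take $\eta=(\theta^k)^{-\eps}$ in \eqref{super}. By \eqref{chain} and the concavity of $s\mapsto s^{1-\eps}$,
\begin{align*}
\eps c_1\tau\io(\theta^k)^{\kappa-1-\eps}|\nabla\theta^k|^2
&\le\io(\theta^k-\theta^{k-1})(\theta^k)^{-\eps}+\tau\bar c\,\widetilde\theta^{-\eps}\|\theta^{k-1}\|_2^2\\
&\le\frac1{1-\eps}\io\big((\theta^k)^{1-\eps}-(\theta^{k-1})^{1-\eps}\big)+C\tau\|\theta^{k-1}\|_2^2.
\end{align*}
We sum over $k$. The telescoping sum is bounded above by \eqref{ap1}, and
\begin{equation}\label{first}
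\tau\|\theta^0\|_2^2\le\tau M\|\theta_0\|_1=\tau^{1/2}\|\theta_0\|_1.
\end{equation}
Using (T2) and $\|\theta^k\|_{X^*}\le C\|\theta^k\|_1\le C$, we arrive at
\[
\int_Q\bth^{\,\kappa-1-\eps}|\nabla\bth|^2\le C+C\int_Q\bth^{\,2}\le C\lambda\int_Q|\nabla\bth|^2+C(1+C_\lambda).
\]
The weight on the left is at least $\widetilde\theta^{\kappa-1-\eps}$, so for small $\lambda$ the gradient term on the right can be absorbed. This proves \eqref{ap2}, and also
\begin{equation}\label{weighted}
\int_Q\bth^{\,\kappa-1-\eps}|\nabla\bth|^2\le C.
\end{equation}

\textbf{Third estimate, \eqref{ap3}:} Put
\[
y_n:=\bth^{\,(\kappa+1-\eps)/2},\qquad a_n:=\bth^{\,(\kappa+1+\eps)/2}.
\]
Being a Lipschitz function of $\Phi(\bth(t))$, the function $y_n(t)$ lies in $H^1(\Omega)$, and \eqref{weighted} bounds $\nabla y_n$ in $L^2(Q)$. By \eqref{ap1} and Chebyshev's inequality, $y_n(t)\le C$ on a set of measure at least $|\Omega|/2$. Poincar\'e's inequality then bounds the mean value of $y_n(t)$ by $C(1+\|\nabla y_n(t)\|_2)$. Hence $y_n$ is bounded in $L^2(0,T;H^1(\Omega))\subset L^2(0,T;L^4(\Omega))$, and
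\[
\int_Q\bth^{\,\kappa+3/2-\eps}=\int_Qy_n^2\,\bth^{\,1/2}\le\int_0^T\|y_n\|_4^2\,\|\bth\|_1^{1/2}\le C.
\]
Since $\eps<\frac14$, this bounds $a_n$ in $L^p(Q)$ for some $p>2$. From $\bth\ge\widetilde\theta$ and \eqref{chain} we have
\[
0\le\Phi(\bth)\le Ca_ny_n,\qquad|\nabla\Phi(\bth)|\le Ca_n|\nabla y_n|.
\]
H\"older's inequality gives \eqref{ap3} with $\frac1r=\frac12+\frac1p<1$.

\textbf{Fourth estimate, \eqref{ap4}:} By \eqref{ap2} and \eqref{first}, $\theta_n^M$ is bounded in $L^2(Q)$. So \eqref{lin} bounds $u_n$ in $H^1(0,T;V)$, and $|F_n|\le|S_n|+H$ is bounded in $L^1(Q)$. Since $X\subset C^1(\overline\Omega)$ and the $z^k$ decrease, \eqref{d-t} yields
\[
\sum_{k=1}^n\|\theta^k-\theta^{k-1}\|_{X^*}\le C\big(\|z^0-z^n\|_1+\|\nabla\Phi(\bth)\|_{L^1(Q)}+\|F_n\|_{L^1(Q)}+\|h\|_{L^1(\Sigma)}\big)\le C.\qedhere
\]
\end{proof}

\section{Passage to the time-continuous limit}\label{s:limit}

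Compactness is needed only for the damage and the temperature. We shall use that $g_n\to g$ in $L^p$, $p<\infty$, implies $g_n\wedge M\to g$ in $L^p$. Indeed, $|g_n\wedge M-g|\le|g_n-g|+(g-M)^+$ and $M\to\infty$.

\begin{prop}[Convergence of damage and temperature]\label{prop:conv}
There are $z$ and $\theta$ with the regularity, the initial values, and the monotonicity required in Definition~\ref{def}, such that $\theta\ge\max\{\widetilde\theta,\theta_H\}$ a.e.\ in $Q$ and, along a subsequence,
\begin{subequations}
\begin{alignat}{2}
z_n(t)&\to z(t)&\quad&\text{in $L^1(\Omega)$ and weakly in $W^{1,q}(\Omega)$, for all }t\in[0,T],\label{cz}\\
\theta_n(t)&\to\theta(t)&&\text{in }X^*,\text{ for all }t\in[0,T],\label{ct}\\
(z_n,\theta_n,\theta_n^M)&\to(z,\theta,\theta)&&\text{in }L^2(Q)^3,\label{cL2}\\
j_n:=\A(z_n,\theta_n)\nabla\Phi(\bth)&\wto\KK(z,\theta)\nabla\theta&&\text{in }L^r(Q;\R^d).\label{cj}
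\end{alignat}
\end{subequations}
\end{prop}

\begin{proof}
\textbf{Pointwise convergence:} By \eqref{ap1}, the pairs $(z_n(t),\theta_n(t))$ lie in a fixed compact subset of $L^1(\Omega)\times X^*$. Their variation in time is bounded, by the monotonicity of $z_n$ and by \eqref{ap4}. Thus (T3) gives \eqref{cz} and \eqref{ct}, with limits of bounded variation, $z(0)=z_0$, and $\theta(0)=\theta_0$. The functions $z(t)\in\Z$ are bounded in $W^{1,q}(\Omega)$, and $z_n\to z$ in $L^2(Q)$ by dominated convergence.

For $s\le t$ we have $z(t)\le z(s)$ a.e. To obtain representatives that are nonincreasing in $t$ for a.a.\ $x$, fix them on a countable dense set of times containing $0$, $T$, and the jump times of $z$, and take monotone limits from the right at all other times.

\textbf{Strong convergence of the temperatures:} By dominated convergence, $\theta_n\to\theta$ in $L^2(0,T;X^*)$. The same holds for $\bth$, since by \eqref{ap4}
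\[
\|\bth-\theta_n\|_{L^2(0,T;X^*)}^2=\tau\sum_k\|\theta^k-\theta^{k-1}\|_{X^*}^2\le C\tau.
\]
Applying (T2) to differences and using \eqref{ap2}, we see that $(\bth)$ is a Cauchy sequence in $L^2(Q)$. So $\bth\to\theta$ in $L^2(Q)$, and $\theta$ inherits the bounds in \eqref{ap1}, \eqref{ap2}, and Proposition~\ref{prop:ex}. We have $\theta_n(t)=\bth(t-\tau)$ for $t\ge\tau$. Hence \eqref{first} and the continuity of translations in $L^2$ give $\theta_n\to\theta$ in $L^2(Q)$, and \eqref{cL2} follows.

\textbf{Convergence of the fluxes:} As $\Phi(\bth)\to\Phi(\theta)$ in measure, \eqref{ap3} implies $\Phi(\bth)\wto\Phi(\theta)$ in $L^r(0,T;W^{1,r}(\Omega))$. Now \eqref{cj} follows from (T1) and \eqref{chain}.
\end{proof}

\subsection{The momentum balance}

We \emph{define} $u\in H^1(0,T;V)\cap H^2(0,T;V^*)$, by Lemma~\ref{lem:lin}, as the solution of
\begin{equation}\label{lim-u}
\rho\langle\ddot u,\varphi\rangle+\io\big(\DD(z,\theta)e(\dot u)+\CC(z)e(u)-\theta\BB\big):e(\varphi)=\langle f,\varphi\rangle\qquad\text{for all }\varphi\in V,
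\end{equation}
with $u(0)=u_0$ and $\dot u(0)=\dot u_0$. In particular $\dot u\in C^0([0,T];L^2(\Omega;\R^d))$. We set $P:=\CC(z)e(u):e(\dot u)$.

\begin{prop}[Strong convergence of the displacements]\label{prop:u}
The momentum equation \eqref{mom} holds for all $t\in[0,T]$. Moreover, $u_n\to u$ in $H^1(0,T;V)$, hence in $C^0([0,T];V)$, and
\begin{equation}\label{cP}
P_n\to P\quad\text{and}\quad F_n\to S+H\qquad\text{in }L^1(Q).
\end{equation}
\end{prop}

\begin{proof}
Integrating \eqref{lim-u} by parts in time gives \eqref{mom} for $v\in C^1([0,T];V)$. By mollification in time, such $v$ are dense among the admissible test functions.

The difference $u_n-u$ solves the equation of Lemma~\ref{lem:lin} with $\widehat\DD=\DD(z_n,\theta_n)$, $\widehat\CC=\CC(z_n)$, zero initial data, and $\langle g,\varphi\rangle=\io\sigma_n:e(\varphi)$, where
\[
\sigma_n:=\big(\DD(z,\theta)-\DD(z_n,\theta_n)\big)e(\dot u)+\big(\CC(z)-\CC(z_n)\big)e(u)+(\theta_n^M-\theta)\BB.
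\]
By \eqref{cL2} and (T1), $\sigma_n\to0$ in $L^2(Q)$. So \eqref{lin} gives $u_n\to u$ in $H^1(0,T;V)$. By (T1) again, $P_n$ and $S_n$ are products of two factors converging in $L^2(Q)$, and \eqref{cP} follows.
\end{proof}

\subsection{The semistability inequality}

\begin{lemma}[Closedness of semistability]\label{lem:lattice}
Let $v_n\to v$ in $V$ and $\zeta_n\wto\zeta$ in $W^{1,q}(\Omega)$. If each $\zeta_n\in\Z$ is semistable for $v_n$, then $\zeta$ is semistable for $v$.
\end{lemma}

\begin{proof}
Let $\tilde\zeta\in\Z$ with $\tilde\zeta\le\zeta$. At almost every point, the functions $\zeta_n\wedge\tilde\zeta$ and $\zeta_n\vee\tilde\zeta$, together with their gradients, agree with $\zeta_n$ and $\tilde\zeta$ in one order or the other. Therefore
\[
\J(v_n,\zeta_n\wedge\tilde\zeta)+\J(v_n,\zeta_n\vee\tilde\zeta)=\J(v_n,\zeta_n)+\J(v_n,\tilde\zeta).
\]
By semistability, $\J(v_n,\zeta_n)$ is finite and does not exceed $\J(v_n,\zeta_n\wedge\tilde\zeta)$. Hence $\J(v_n,\zeta_n\vee\tilde\zeta)\le\J(v_n,\tilde\zeta)$. The sequence $\zeta_n\vee\tilde\zeta$ is bounded in $W^{1,q}(\Omega)$ and converges in $L^1(\Omega)$ to $\zeta\vee\tilde\zeta=\zeta$, so it converges weakly in $W^{1,q}(\Omega)$. By \eqref{lsc},
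\[
\J(v,\zeta)\le\liminf_n\J(v_n,\zeta_n\vee\tilde\zeta)\le\lim_n\J(v_n,\tilde\zeta)=\J(v,\tilde\zeta).\qedhere
\]
\end{proof}

\begin{prop}[Semistability]\label{prop:stab}
Condition \eqref{semistab} holds for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $t_m$ be the last node with $t_m\le t$. By Proposition~\ref{prop:en}, $z_n(t)=z^m$ is semistable for $u_n(t_m)$. By Proposition~\ref{prop:u}, $u_n(t_m)\to u(t)$ in $V$. In view of \eqref{cz}, Lemma~\ref{lem:lattice} applies.
\end{proof}

\subsection{The energy equality and the heat equation}

\begin{prop}[Mechanical energy equality]\label{prop:mech}
Equality \eqref{mech} holds for all $t\in[0,T]$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{Jeq}
\J(u(t),z(t))=\J(u_0,z_0)+\ito P.
\end{equation}
The inequality $\le$ follows from \eqref{d-J}, by \eqref{lsc}, \eqref{cz}, and Proposition~\ref{prop:u}. For the converse, let $s_j:=jt/N$. Semistability at time $s_{j-1}$, with the competitor $z(s_j)$, gives
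\[
\J(u(s_{j-1}),z(s_{j-1}))\le\J(u(s_{j-1}),z(s_j))=\J(u(s_j),z(s_j))-\int_{s_{j-1}}^{s_j}\!\io\CC(z(s_j))e(u):e(\dot u).
\]
Sum over $j=1,\dots,N$ and let $N\to\infty$. By \eqref{step} and (T1), the sum of the integrals tends to $\ito P$. This proves \eqref{Jeq}.

Testing \eqref{lim-u} with $\dot u$ and integrating the load term by parts, we find
\[
\tfrac\rho2\|\dot u(t)\|_2^2+\ito(S+P)=\tfrac\rho2\|\dot u_0\|_2^2+\langle f(t),u(t)\rangle-\langle f(0),u_0\rangle-\int_0^t\langle\dot f,u\rangle.
\]
Adding \eqref{Jeq} gives \eqref{mech}, because $\E(t,v,\zeta)=\J(v,\zeta)+\io\zeta-\langle f(t),v\rangle$.
\end{proof}

\begin{prop}[Heat equation]\label{prop:heat}
Equation \eqref{heat} holds for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Fix $t$ and an admissible $\eta$, and let $t_m$ again be the last node with $t_m\le t$. Put $\eta_n:=\eta(t_k)$ on $I_k$ for $k\le m$, and $\eta_n:=0$ on $[t_m,t]$. We test \eqref{d-t} with $\eta(t_k)$ and sum over $k\le m$. Since $\theta_n+z_n$ is constant on each $I_k$, summation by parts gives
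\begin{multline*}
\io(\theta_n(t)+z_n(t))\eta(t)-\io(\theta^0+z_0)\eta(0)-\ito(\theta_n+z_n)\dot\eta\\
=\ito\big(F_n\eta_n-j_n\cdot\nabla\eta_n\big)+\int_0^t\!\!\ib h_n\eta_n.
\end{multline*}
On the left we pass to the limit by \eqref{cz}--\eqref{cL2}. The functions $\eta_n$ and $\nabla\eta_n$ are uniformly bounded and converge to $\eta$ and $\nabla\eta$ at every point of $(0,t)\times\overline\Omega$. So on the right we can use \eqref{cj}, \eqref{cP}, and $h_n\to h$ in $L^1(\Sigma)$. The result is
\begin{multline*}
\langle\theta(t),\eta(t)\rangle+\io z(t)\eta(t)-\io(\theta_0+z_0)\eta(0)-\ito(\theta+z)\dot\eta\\
=\ito\big((S+H)\eta-\KK(z,\theta)\nabla\theta\cdot\nabla\eta\big)+\int_0^t\!\!\ib h\eta.
\end{multline*}
By \eqref{stieltjes}, this is \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $(z,\theta)$ from Proposition~\ref{prop:conv} and $u$ from \eqref{lim-u}. This triple has the required regularity and initial values, $z$ is nonincreasing in time, and $\theta\ge\max\{\widetilde\theta,\theta_H\}$. The four conditions \eqref{semistab}--\eqref{heat} are given by Propositions~\ref{prop:stab}, \ref{prop:u}, \ref{prop:mech}, and~\ref{prop:heat}.
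\end{proof}

\end{document}
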